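\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LB}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gb}{\mathcal{G}_{\mathrm b}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Av}{\mathsf{P}}
\newcommand{\diff}[1]{\,\mathrm{d}#1}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Duality on path space]{Duality on path space and sharp weak approximation of SPDE}
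\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{SPDE, finite element method, backward Euler, weak convergence, path-dependent functionals, multiplicative noise, Grothendieck's inequality}
\subjclass[2020]{60H15, 60H35, 65C30, 65M60}

\begin{abstract}
We determine the weak rate of convergence of the finite element and backward Euler discretization of semilinear parabolic stochastic evolution equations, for test functionals that depend on the whole trajectory. The noise may be nonlinear and multiplicative. The coefficients and the functional need only two derivatives, the latter with respect to the supremum norm.

For noise of regularity $\beta\in(0,1)$ the rate is $h^{2\beta}+k^\beta$, and for trace class noise it is $(h^2+k)|\log(h^2+k)|$. Both rates are sharp, including the logarithm. For the one-dimensional heat equation with multiplicative space-time white noise we obtain the rate $h+k^{1/2}$ for functionals of the continuous random field. The proof rests on a duality estimate derived from Grothendieck's inequality.
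\end{abstract}

\maketitle

\section{Introduction}

The duality method of Andersson, Kruse and Larsson \cite{AKL} bounds a weak error by pairing two norms. They measure integrability with respect to the time parameter of the noise, and they suit test functions that see the solution at one instant. In this paper integrability is replaced by smoothness of Besov type, and H\"older's inequality by Grothendieck's inequality. The resulting duality applies to functionals of the whole path and to multiplicative noise, and it loses nothing in the rate.

We consider the equation
\begin{equation}\label{eq:SPDE}
\diff X(t)+AX(t)\diff t=F(X(t))\diff t+G(X(t))\diff W(t),\quad t\in(0,T];\qquad X(0)=X_0,
\end{equation}
in a Hilbert space $H$, and its approximation $X^n_{h,k}$ by a Galerkin method with mesh size $h$ and the semi-implicit Euler method with step $k$. For additive noise $G=Q^{1/2}$, with $A^{(\beta-1)/2}Q^{1/2}$ Hilbert--Schmidt and $\beta\in(0,1]$, the main theorem of \cite{AKL} states that
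\begin{equation}\label{eq:AKL}
\max_n\big|\E\big[\varphi(X(t_n))-\varphi(X^n_{h,k})\big]\big|\le C_\gamma(h^{2\gamma}+k^\gamma),\qquad\gamma<\beta,
\end{equation}
for $\varphi\colon H\to\R$ with two derivatives of polynomial growth. Let $X_{h,k}$ be the piecewise constant interpolant of the numerical solution. Our main result, Theorem~\ref{thm:main}, is the estimate
\begin{equation}\label{eq:intro}
\big|\E\big[\Phi(X)-\Phi(X_{h,k})\big]\big|\le C\omega_\beta(h^2+k),\qquad
\omega_\beta(\delta)=\begin{cases}\delta^\beta,&\beta<1,\\ \delta\log(2+\delta^{-1}),&\beta=1.\end{cases}
\end{equation}
Here $\Phi$ is any functional of the path that has two derivatives of polynomial growth with respect to the supremum norm, and $G$ may be nonlinear. The same bound holds for the piecewise linear interpolant. Proposition~\ref{prop:sharp} shows that \eqref{eq:intro} is sharp for every $\beta\in(0,1]$.

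The theorem covers the heat equation
\[
\dot u-\Delta u=f(u)+g(u)\dot W
\]
on a convex polytope $D\subset\R^d$, $d\le3$, with $f',f'',g',g''$ bounded and continuous. The noise may be correlated in space, or white if $d=1$. For $d=1$ the supremum norm may be taken over both time and space. White noise then gives the rate $h+k^{1/2}$ for joint moments of point values $u(t_i,\xi_i)$, or for the smoothed maximum $\log\iint e^{u}\diff\xi\diff t$.

At a fixed time, weak rates for multiplicative noise were proved in \cite{Deb,AL} under structural conditions on $G$, in \cite{CJK,JK} for nonlinear $G$ with higher derivatives on $H$, and in \cite{HJK,BD} for Nemytskii operators. Results for the Allen--Cahn equation, whose drift we do not cover, are given in \cite{ZZZC,ZZC}. Less is known on path space. For additive noise, \cite{AKoL} extends \eqref{eq:AKL} to finite products of functions of time averages of the solution. The closest earlier work is by Br\'ehier, Hairer and Stuart \cite{BHS}. They treat general $\Cc^2$-functionals on $\Cc([0,T],H)$ for the spectral semidiscretization with additive noise, with an arbitrarily small loss in the rate, when $Q$ commutes with $A$ or a commutator term can be controlled. They leave open general $Q$, finite elements, and discretization in time. For parabolic equations \eqref{eq:intro} covers all three. Some smoothness of $\Phi$ is necessary, since Lipschitz test functions in general give only the strong rate \cite{Bre}.

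Our method is as follows. The exact and the numerical solution satisfy the same stochastic Volterra equation, with different kernels $K^0$ and $K^1$. We interpolate between the kernels, differentiate, and integrate by parts once. Apart from lower order terms this gives a trace
\[
\int_0^T\sum_i\BB\big(K(\cdot,s)G(X(s))u_i,\ (K^1-K^0)(\cdot,s)G(X(s))u_i\big)\diff s,
\]
where $\BB$ is a bounded bilinear form on adapted processes. This step is a version of Gaussian interpolation. Kernel interpolation and Gaussian integration by parts are also used in \cite{graded}, for Volterra equations with $\Cc^2$ data, and differentiation with respect to a forcing path is familiar from \cite{VZ}. The new step is the estimate of the trace. The integrand cannot be bounded for each $s$, because its second argument is not small in the supremum norm. But adapted processes form a Banach lattice, and Krivine's form of Grothendieck's inequality moves the supremum outside the integral in $s$. Applying it on each dyadic scale in $s$ yields \eqref{eq:intro}.

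Section~\ref{sec2} contains the assumptions and the deterministic estimates that we need. In Section~\ref{sec3} we prove the duality estimate and study the interpolating equations. Section~\ref{sec4} gives the upper and lower bounds for the weak error. In Section~\ref{sec5} the deterministic estimates are verified for Nemytskii operators and finite elements.

\section{Setting and preliminaries}\label{sec2}

\subsection{Analytic preliminaries}
For real Banach spaces $E_1,E_2$ we write $\|\cdot\|_{E_1\to E_2}$ for the norm of $\LB(E_1,E_2)$, and $\LB_2$ denotes Hilbert--Schmidt operators. Let $\G^m(E_1,E_2)$ consist of the continuous maps $\phi$ whose G\^ateaux derivatives $\phi^{(j)}(x)$, $1\le j\le m$, are symmetric multilinear maps with $(x,v_1,\dots,v_j)\mapsto\phi^{(j)}(x)(v_1,\dots,v_j)$ continuous. The chain rule holds in this class. We write $\Gb^m$ if these derivatives are bounded in operator norm.

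Throughout, $h\in(0,1]$, $k=T/N\le1$, $t_n=nk$, and $\beta\in(0,1]$. We set
\begin{equation}\label{eq:par}
\begin{gathered}
\delta=h^2+k,\qquad a=\tfrac{1-\beta}2,\qquad b=\tfrac12-\tfrac\beta4,\qquad\kappa=\tfrac{1+3\beta}4,\\
\eta(t)=t^{-a}\min(1,\delta/t)^\kappa .
\end{gathered}
\end{equation}
Thus $a<b<\frac12$. If $\beta<1$, then $\beta<\kappa<1-a$. If $\beta=1$, then $a=0$ and $\kappa=1$. Constants hidden in $\lesssim$ do not depend on any discretization parameter, and they depend on $T$ only through an upper bound.

We use two known results. The first is \cite[Lemma 7.1]{EL}.

\begin{lemma}\label{lem:Gronwall}
Let $s_m=m\epsilon\le T$ and $0\le c<1$. If $0\le\varphi_m\le C_1+C_2\epsilon\sum_{j<m}(s_m-s_j)^{-c}\varphi_j$ for all $m$, then $\varphi_m\le C(c,C_2,T)\,C_1$.
\end{lemma}

The second is Krivine's form of Grothendieck's inequality, see \cite[Theorem 1.f.14 and Proposition 1.d.2]{LT}. The constant $K_G$ is universal.

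\begin{theorem}\label{thm:Krivine}
If $\BB$ is a bounded bilinear form on a product $E_1\times E_2$ of Banach lattices, then for all finite families $y_i\in E_1$, $z_i\in E_2$,
\[
\Big|\sum_i\BB(y_i,z_i)\Big|\le K_G\|\BB\|\,\Big\|\Big(\sum_i|y_i|^2\Big)^{1/2}\Big\|_{E_1}\Big\|\Big(\sum_i|z_i|^2\Big)^{1/2}\Big\|_{E_2}.
\]
\end{theorem}

\subsection{Stochastic preliminaries}
Let $(H,\|\cdot\|)$ and $U$ be separable Hilbert spaces, $(u_i)$ an orthonormal basis of $U$, and $W$ a cylindrical Wiener process on $U$ with respect to a filtration $(\F_t)$. Our processes take values in a space $Z$, which is either $H$ or $\Cc(\bar D)$ for a bounded convex polytope $D\subset\R^d$, $d\le3$. With $Z$ we associate two spaces of integrands and a space with a weaker norm:
\[
\begin{array}{c|ccc}
Z&\mathbf Z&\mathbf Z^+&Z^-\\ \hline
H&\LB_2(U,H)&\LB_2(U,H)&H\\
\Cc(\bar D)&\LB(U,\Cc(\bar D))&\LB(U,\Cc^{\beta/8}(\bar D))&L^q(D)
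\end{array}
\]
The exponent $q\in[2,\infty)$ is fixed in Section~\ref{sec5}, and $q=2$ if only $H$ occurs. Put $p_0=\max(q,25/\beta)$.

\begin{lemma}\label{lem:BDG}
For $p\ge p_0$ and predictable $\mathbf Z^+$-valued $\Gamma$,
\begin{align}
\Big\|\int_0^T\Gamma\diff W\Big\|^2_{L^p(\Omega,Z)}&\lesssim\int_0^T\|\Gamma(s)\|^2_{L^p(\Omega,\mathbf Z^+)}\diff s,\label{eq:B1}\\
\Big\|\int_0^T\Gamma\diff W\Big\|^2_{L^p(\Omega,Z^-)}&\lesssim\int_0^T\|\Gamma(s)\|^2_{L^p(\Omega,\mathbf Z)}\diff s.\label{eq:B2}
\end{align}
\end{lemma}

\begin{proof}
For $Z=H$ combine the inequalities of Burkholder and Minkowski. For $Z=\Cc(\bar D)$ apply their scalar versions to the values of the integral at points of $\bar D$ and to differences of such values. Integration over $D$ gives \eqref{eq:B2}, as $p\ge q$. Kolmogorov's criterion gives \eqref{eq:B1}, as $p\beta/8>d$.
\end{proof}

\subsection{The stochastic equation}
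We always assume that $A^{-1}\in\LB(H)$ and that $-A$ generates a bounded analytic semigroup $S(t)$. The space $\dot H^\alpha$ has norm $\|A^{\alpha/2}\cdot\|$. Let $\NN_H$ be the space of $\Gamma\in\LB(U,\dot H^{-1})$ with
\[
\|\Gamma\|_{\NN_H}=\sup_{0<t\le1}t^a\|S(t)\Gamma\|_{\LB_2(U,H)}<\infty .
\]
It contains $\LB_2(U,\dot H^{\beta-1})$, the class used in \cite{AKL}. Unlike that class, it contains one-dimensional white noise at the endpoint $\beta=\frac12$. The initial value is deterministic, and we work under one of two assumptions.

\begin{assumption}\label{as:H}
$X_0\in\dot H^{2\beta}$, $F\in\Gb^1(H,H)\cap\Gb^2(H,\dot H^{-1})$, and $G\in\Gb^2(H,\NN_H)$.
\end{assumption}

\begin{assumption}\label{as:N}
\begin{enumerate}[\upshape(i)]
\item $H=L^2(D)$, $A=-\Delta$ with Dirichlet conditions, and $X_0\in\Cc^2(\bar D)$ vanishes on $\partial D$.
\item $B\in\LB(U,L^\rho(D))$ for some $\rho\in[2,\infty]$ with $\rho>d$, and $\beta=1-d/\rho$.
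\item $F(v)=f\circ v$ and $G(v)u=(g\circ v)\,Bu$, where $f,g\in\Gb^2(\R,\R)$.
\end{enumerate}
\end{assumption}

Under Assumption~\ref{as:N} we put $\NN_{\Cc(\bar D)}=\LB(U,L^\rho(D))$. White noise corresponds to $d=1$, $B=I$, $\rho=2$. By the Hardy--Littlewood--Sobolev inequality, (ii) also holds for $B=Q^{1/2}$ if the kernel of $Q$ is $O(|\xi-\xi'|^{-2(1-\beta)})$ and $2(1-\beta)<\min(2,d)$.

\subsection{Approximation of the solution}
Let $V_h\subset H$ be finite-dimensional, $P_h$ the orthogonal projector onto $V_h$, and $A_h\in\LB(V_h)$. Put $S^n_{h,k}=(I+kA_h)^{-n}P_h$ and $E^n_{h,k}=S(t_n)-S^n_{h,k}$. The scheme is $X^0_{h,k}=P_hX_0$ and
\begin{equation}\label{eq:scheme}
X^{n+1}_{h,k}=S^1_{h,k}\big(X^n_{h,k}+kF(X^n_{h,k})\big)+\int_{t_n}^{t_{n+1}}S^1_{h,k}G(X^n_{h,k})\diff W(s).
\end{equation}
We write $X_{h,k}(t)=X_{h,k}^{\lfloor t/k\rfloor}$, and $\hat X_{h,k}$ for the piecewise linear interpolant.

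\begin{assumption}\label{as:scheme}
In the norm of $\LB(H)$, for $1\le n\le N$,
\begin{gather}
\|A_h^\alpha S^n_{h,k}\|\lesssim t_n^{-\alpha},\quad\alpha\in\{0,\tfrac12,1\},\qquad\|A_h^{-1/2}P_hA^{1/2}\|\lesssim1,\label{eq:S1}\\
\|E^n_{h,k}A^{\alpha/2}\|\lesssim\delta^{\sigma/2}t_n^{-(\sigma+\alpha)/2},\quad0\le\sigma\le2,\quad-\sigma\le\alpha\le\min(1,2-\sigma).\label{eq:S2}
\end{gather}
If $\beta=1$, then also $\|\Theta_h\|\lesssim h^2$, where $\Theta_h=A^{-1}-A_h^{-1}P_h$.
\end{assumption}

Conditions \eqref{eq:S1} and \eqref{eq:S2} are among the hypotheses of \cite{AKL}. They hold for spectral methods and, by \cite[Section 5]{AKL}, for linear finite elements on convex polytopes. For these methods the bound on $\Theta_h$ is the usual elliptic error estimate.

We treat three cases at once. In each of them the solution lives in a space $V$, and the test functional acts on paths in a space $Y\supset V$.
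\begin{enumerate}[(I)]
\item Assumptions~\ref{as:H} and \ref{as:scheme} hold, and $V=Y=H$.
\item Assumption~\ref{as:N} holds, $(V_h,A_h)$ is the piecewise linear finite element method on quasi-uniform triangulations, $V=\Cc(\bar D)$, and $Y=H$.
\item As in (II), but $V=Y=\Cc(\bar D)$ and
\begin{equation}\label{eq:ell}
\|\Theta_h\|_{L^\rho\to L^\infty}\lesssim h^{1+\beta}.
\end{equation}
\end{enumerate}
Condition \eqref{eq:ell} always holds for $d=1$, see Remark~\ref{rem:ell}. We set $\tilde Y=\dot H^{-1}$ in case (I) and $\tilde Y=Y$ otherwise.

We write $E_1\xrightarrow{c}E_2$ if, in the norm of $\LB(E_1,E_2)$, for $0<t\le T$ and $1\le n\le N$,
\[
\|S(t)\|+t\|S'(t)\|\lesssim t^{-c},\qquad\|S^n_{h,k}\|+n\|S^{n+1}_{h,k}-S^n_{h,k}\|\lesssim t_n^{-c}.
\]
On spaces of operators these maps act by composition from the left. The next proposition lists the estimates on which the error analysis rests.

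\begin{proposition}\label{prop:det}
In each of the cases {\upshape(I)--(III)} the following holds for $Z\in\{V,Y\}$ and $v,y,z\in V$.
\begin{enumerate}[\upshape(a)]
\item $F$ and $G$ map $V$ into $V$ and $\NN_V$, respectively, $\NN_V\subset\NN_Y$ continuously, and
\begin{align*}
\|F'(v)z\|_Z+\|G'(v)z\|_{\NN_Z}&\lesssim\|z\|_Z,\\
\|F''(v)(y,z)\|_{\tilde Y}+\|G''(v)(y,z)\|_{\NN_Y}&\lesssim\|y\|_V\|z\|_Y .
\end{align*}
\item $Z\xrightarrow{0}Z$, $\tilde Y\xrightarrow{1/2}Y$, $\NN_Z\xrightarrow{a}\mathbf Z$, and $\NN_Z\xrightarrow{b}\mathbf Z^+$. For $R=S(t)$, and for $R=S^n_{h,k}$ with $t=t_n>0$,
\begin{equation}\label{eq:Gincr}
\|R(G(y)-G(z))\|_{\mathbf V}\lesssim t^{-b}\|y-z\|_{V^-}.
\end{equation}
\item $\|E^n_{h,k}\|_{V\to Y}+\|E^n_{h,k}\|_{\NN_Y\to\mathbf Y}\lesssim\eta(t_n)$ for $1\le n\le N$. If $\beta=1$, then
\begin{equation}\label{eq:cancel}
\Big\|\int_0^{t_n}S(t)\diff t-k\sum_{l=1}^nS^l_{h,k}\Big\|_{\NN_Y\to\mathbf Y}\lesssim\delta .
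\end{equation}
\item The paths $\chi^0(t)=S(t)X_0$ and $\chi^1(t)=S^{\lfloor t/k\rfloor}_{h,k}X_0$ are uniformly bounded in $V$, $\|\chi^1(t)-\chi^0(t)\|_Y\lesssim\delta^\beta$, and
\[
\|\chi^0(t)-\chi^0(s)\|_V\lesssim|t-s|^{\beta/2},\qquad\|\chi^1(t)-\chi^1(s)\|_V\lesssim(|t-s|+\delta)^{\beta/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We treat case (I) here and the other two in Section~\ref{sec5}. Part (a) is assumed. Let $1-\beta<\alpha\le1$ and $\Gamma\in\NN_H$. Then
\[
\|A^{-\alpha/2}(I-S(t))\Gamma\|_{\LB_2}\le\int_0^t\|A^{1-\alpha/2}S(s)\Gamma\|_{\LB_2}\diff s\lesssim t^{\alpha/2-a}\|\Gamma\|_{\NN_H}.
\]
Splitting $\Gamma=S(t)\Gamma+(I-S(t))\Gamma$ we find, for $R\in\LB(\dot H^{-1},H)$ and $0<t\le T$,
\begin{equation}\label{eq:split}
\|R\Gamma\|_{\LB_2}\lesssim t^{-a}\big(\|R\|+t^{\alpha/2}\|RA^{\alpha/2}\|\big)\|\Gamma\|_{\NN_H}.
\end{equation}
If $\beta=1$, then $\NN_H=\LB_2(U,H)$, so \eqref{eq:split} also holds with $\alpha=0$. Next,
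\begin{equation}\label{eq:diffS}
n(S^n_{h,k}-S^{n+1}_{h,k})=t_nS^{n_1}_{h,k}A_hS^{n_2}_{h,k},\qquad n_1+n_2=n+1,\quad n_1,n_2\ge n/2 .
\end{equation}
By analyticity, \eqref{eq:S1} and \eqref{eq:diffS}, each of the operators $S(t)$, $tS'(t)$, $S^n_{h,k}$, $n(S^n_{h,k}-S^{n+1}_{h,k})$ satisfies $\|R\|+t^{1/2}\|RA^{1/2}\|\lesssim1$, with $t=t_n$ for the last two. Together with \eqref{eq:split} and $a<b$ this proves (b).

The first claim in (c) follows from (b) if $t_n\le\delta$. Otherwise use \eqref{eq:split} and \eqref{eq:S2} with $\sigma=2\kappa$ and $\alpha\in\{0,\min(1,2-2\kappa)\}$, noting that $2-2\kappa=\frac32(1-\beta)$. The bound \eqref{eq:cancel} follows from the identity
\begin{equation}\label{eq:intE}
\int_0^{t_n}S(t)\diff t-k\sum_{l=1}^nS^l_{h,k}=(I-S^n_{h,k})\Theta_h-E^n_{h,k}A^{-1}
\end{equation}
and \eqref{eq:S2} with $\sigma=-\alpha=2$.

Finally, $\chi^0$ is $\beta$-H\"older continuous, and $\|E^n_{h,k}X_0\|\lesssim\delta^\beta$ for $n\ge1$ by \eqref{eq:S2}. Also $\|X_0-P_hX_0\|\le\|X_0-S^1_{h,k}X_0\|\lesssim\delta^\beta$. This gives (d).
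\end{proof}

By Proposition~\ref{prop:det} and \eqref{eq:B1}, Picard iteration yields a unique mild solution of \eqref{eq:SPDE} that is bounded in $L^p(\Omega,V)$ for all $p<\infty$. The same estimates and the inequality
\begin{equation}\label{eq:intb}
\int_0^\infty s^{-2b}\min(1,\tau/s)^2\diff s\lesssim\tau^{\beta/2}
\end{equation}
show that
\begin{equation}\label{eq:Xholder}
\|X(t)-X(s)\|_{L^p(\Omega,V)}\lesssim|t-s|^{\beta/4}.
\end{equation}
Hence $X\in L^p(\Omega,\Cc([0,T],V))$ for all $p<\infty$, by Kolmogorov's criterion.

\section{Duality on path space}\label{sec3}

To keep the calculus elementary we work with finitely many Gaussian variables. Let $\epsilon=k/J$, $M=NJ$ and $s_m=m\epsilon$, where the integer $J$ is so large that $\epsilon(1+\log M)\le k$. For a finite $\nu\le\dim U$ put
\[
w_j=\sum_{i\le\nu}w_j^iu_i,\qquad w_j^i=W(s_{j+1})u_i-W(s_j)u_i .
\]
All estimates will be uniform in $\epsilon$ and $\nu$.

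\subsection{Refined norms}
Let $\Sp^p(Z)$ be the space of sequences $z=(z_m)_{m=0}^M$ with $z_m\in L^p(\Omega,\F_{s_m};Z)$, normed by $\|\max_m\|z_m\|_Z\|_{L^p(\Omega)}$. We identify $H$ with an $L^2$-space. Then $\Sp^p(Z)$ is a Banach lattice under the pointwise order.

A \emph{$Z$-array} is a family $\Gamma_{mj}\in L^p(\Omega,\F_{s_m};\mathbf Z)$, $0\le m\le M$, $j\ge0$, with finitely many nonzero entries. Here $s_m$ is the time of the solution and $s_j$ that of the noise. For each $j$ and $i$ the column $\Gamma_{\cdot j}u_i$ belongs to $\Sp^p(Z)$. We define
\[
\|\Gamma\|_{Z,0}=\Big\|\max_m\Big(\epsilon\sum_j\|\Gamma_{mj}\|^2_{\mathbf Z}\Big)^{1/2}\Big\|_{L^p(\Omega)} .
\]

Choose a multiple $\tau_0\in[\delta,2\delta)$ of $k$, put $\tau_\ell=2^\ell\tau_0$, and let $L\ge0$ be minimal with $\tau_L\ge T$. Then $L+1\lesssim\log(2+\delta^{-1})$. The \emph{blocks} of level $\ell$ are the sets $\{j:l\tau_\ell\le s_j<(l+1)\tau_\ell\}$, $l\ge0$. For $\ell\le L$ let $\Av_\ell$ average each row of an array over the blocks of level $\ell$, and let $\Av_{L+1}=0$. Since row $m$ is $\F_{s_m}$-measurable, $\Av_\ell$ maps arrays to arrays. The two refined norms are
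\begin{align*}
\|\Gamma\|_{Z,\beta}&=\max_{0\le\ell\le L+1}\tau_\ell^{-\beta/2}\|(I-\Av_\ell)\Gamma\|_{Z,0},\\
\|\Gamma\|_{Z,-\beta}&=\tau_0^{\beta/2}\|\Gamma\|_{Z,0}+\sum_{\ell=0}^L\tau_{\ell+1}^{\beta/2}\|\Av_\ell\Gamma\|_{Z,0}.
\end{align*}
They are discrete Besov norms in the time of the noise, of type $B^{\beta/2}_{2,\infty}$ and $B^{-\beta/2}_{2,1}$.

\subsection{Duality}
For a bounded bilinear form $\BB$ on $\Sp^p(V)\times\Sp^p(Y)$, a $V$-array $\Sigma$ and a $Y$-array $\Xi$, put
\[
\Tr_\BB(\Sigma,\Xi)=\epsilon\sum_j\sum_{i\le\nu}\BB(\Sigma_{\cdot j}u_i,\Xi_{\cdot j}u_i).
\]

\begin{theorem}\label{thm:dual}
We have $|\Tr_\BB(\Sigma,\Xi)|\le K_G\|\BB\|\,\|\Sigma\|_{V,\beta}\|\Xi\|_{Y,-\beta}$.
\end{theorem}

\begin{proof}
For $\Gamma_j\in\mathbf Z$ we have
\[
\Big\|\Big(\sum_{j,i}|\Gamma_ju_i|^2\Big)^{1/2}\Big\|_Z^2\le\sum_j\|\Gamma_j\|_{\mathbf Z}^2 .
\]
For $Z=H$ this is the definition of the Hilbert--Schmidt norm. For $Z=\Cc(\bar D)$ it is Bessel's inequality for the functionals $u\mapsto(\Gamma_ju)(\xi)$. Theorem~\ref{thm:Krivine} therefore gives, for all arrays,
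\begin{equation}\label{eq:dual0}
|\Tr_\BB(\Sigma,\Xi)|\le K_G\|\BB\|\,\|\Sigma\|_{V,0}\|\Xi\|_{Y,0}.
\end{equation}
By bilinearity $\Tr_\BB(\Av_\ell\Sigma,\Xi)=\Tr_\BB(\Sigma,\Av_\ell\Xi)$. The blocks are nested, so $\Av_{\ell+1}\Av_\ell=\Av_{\ell+1}$ and $I=(I-\Av_0)+\sum_{\ell=0}^L(I-\Av_{\ell+1})\Av_\ell$. Hence
\[
\Tr_\BB(\Sigma,\Xi)=\Tr_\BB((I-\Av_0)\Sigma,\Xi)+\sum_{\ell=0}^L\Tr_\BB((I-\Av_{\ell+1})\Sigma,\Av_\ell\Xi).
\]
Now apply \eqref{eq:dual0} to each term.
\end{proof}

\subsection{The interpolating equations}
For $j<m$ let $n(m,j)=\lfloor s_m/k\rfloor-\lfloor s_j/k\rfloor$ and
\[
K^0_{mj}=S(s_m-s_j),\qquad K^1_{mj}=\begin{cases}S_{h,k}^{n(m,j)},&n(m,j)\ge1,\\0,&n(m,j)=0.\end{cases}
\]
Both kernels are zero for $j\ge m$. For $\theta\in[0,1]$ put
\[
\EE=K^1-K^0,\qquad K=K^0+\theta\EE,\qquad\chi_m=(1-\theta)\chi^0(s_m)+\theta\chi^1(s_m).
\]
We write $(K*y)_m=\epsilon\sum_{j<m}K_{mj}y_j$ and $(K\diamond\gamma)_m=\sum_{j<m}K_{mj}\gamma_jw_j$. The sequence $x=x^\theta$ is defined recursively by
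\begin{equation}\label{eq:x}
x=\chi+K*F(x)+K\diamond G(x).
\end{equation}

Let $\Cc_k(Z)$ be the space of c\`adl\`ag paths $[0,T]\to Z$ that jump only at $t_1,\dots,t_N$, with the supremum norm. For $z\in Z^{M+1}$ let $\iota z\in\Cc_k(Z)$ take the value $z_m$ at $s_m$. On $[s_m,s_{m+1})$ it is constant if $s_{m+1}\in\{t_1,\dots,t_N\}$, and it interpolates linearly otherwise. The map $\iota$ is a linear isometry.

\begin{lemma}\label{lem:limit}
Let first $\nu\uparrow\dim U$ and then $\epsilon\to0$. Then $\iota x^0\to X$ and $\iota x^1\to X_{h,k}$ in $L^p(\Omega,\Cc_k(V))$ for all $p\ge p_0$.
\end{lemma}

\begin{proof}
If $\Gamma\in L^p(\Omega,\F_{s_j};\mathbf V^+)$, then $\Gamma w_j\to\int_{s_j}^{s_{j+1}}\Gamma\diff W$ in $L^p(\Omega,V)$ as $\nu\uparrow\dim U$, by martingale convergence. By induction on $m$, $x^\theta$ converges to the solution $\bar x^\theta$ of \eqref{eq:x} with the full noise. Iterating \eqref{eq:scheme} shows that $\iota\bar x^1=X_{h,k}$.

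The sequence $X(s_m)$ satisfies the equation for $\bar x^0$ up to the residual
\[
\sum_{j<m}\int_{s_j}^{s_{j+1}}\big[S(s_m-s)G(X(s))-S(s_m-s_j)G(X(s_j))\big]\diff W(s)
\]
and the corresponding drift term. By \eqref{eq:B1}, \eqref{eq:intb} and \eqref{eq:Xholder}, both are $O(\epsilon^{\beta/4})$ in $L^p(\Omega,V)$. Lemma~\ref{lem:Gronwall}, applied to the squared norms with $c=2b$, gives $\|X(s_m)-\bar x^0_m\|_{L^p(\Omega,V)}\lesssim\epsilon^{\beta/4}$. The maximum over $m$ thus has $L^p$-norm $O(\epsilon^{\beta/4-1/p})$. Since $X\in L^p(\Omega,\Cc([0,T],V))$, the claim follows.
\end{proof}

\subsection{Regularity of the interpolating solutions}

\begin{lemma}\label{lem:kernel}
Let $E_1\xrightarrow{c}E_2$ and $\tau\ge k$. Let $j'\le j$ and $m\le m'$ satisfy $(s_j-s_{j'})+(s_{m'}-s_m)\le\tau$. Then, in $\LB(E_1,E_2)$,
\begin{alignat}{2}
\|K_{mj}\|&\lesssim(s_m-s_j)^{-c}&\qquad&\text{if }j<m,\label{eq:K1}\\
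\|K_{m'j'}-K_{mj}\|&\lesssim\tau(s_m-s_j)^{-c-1}&&\text{if }s_m-s_j\ge3\tau,\label{eq:K2}\\
\epsilon\sum_l\|K_{m'l}-K_{ml}\|^2&\lesssim\tau^{1-2c}&&\text{if }c<\tfrac12 .\label{eq:K3}
\end{alignat}
For $\theta=0$ the condition $\tau\ge k$ is not needed. Moreover,
\begin{equation}\label{eq:K4}
\|\EE_{mj}\|_{V\to Y}+\|\EE_{mj}\|_{\NN_Y\to\mathbf Y}\lesssim\eta(s_m-s_j),\qquad j<m .
\end{equation}
\end{lemma}

\begin{proof}
Put $t=s_m-s_j$ and $n=n(m,j)$. Then $|t_n-t|<k$, so $t\le2t_n$ if $n\ge1$. This gives \eqref{eq:K1}. In \eqref{eq:K2} we have $t_n\ge2t/3$ and $0\le n(m',j')-n\le3\tau/k$. The bound follows by integrating $S'$ and by summing the differences $S_{h,k}^{l+1}-S_{h,k}^l$. For \eqref{eq:K3} use \eqref{eq:K2} where $s_m-s_l\ge3\tau$, and \eqref{eq:K1} elsewhere.

If $t\le2\delta$, then \eqref{eq:K4} follows from \eqref{eq:K1}. Otherwise $t_n\ge t/2$ and $\EE_{mj}=-E^n_{h,k}+S(t_n)-S(t)$. By Proposition~\ref{prop:det} its norms are $\lesssim\eta(t_n)+kt^{-a-1}\lesssim\eta(t)$.
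\end{proof}

For a sequence $z$ we put $[z]_Z=\max_{m,m'}(|s_m-s_{m'}|+\delta)^{-\beta/8}\|z_m-z_{m'}\|_Z$.

\begin{lemma}\label{lem:conv}
Let $Z\in\{V,Y\}$ and $p\ge p_0$. Let $\gamma$ be adapted with $\max_j\|\gamma_j\|_{L^p(\Omega,\NN_Z)}\le1$. Then $z=K\diamond\gamma$ satisfies
\[
\|z\|_{\Sp^p(Z)}+\|[z]_Z\|_{L^p(\Omega)}\lesssim1,\qquad\|z_m-z_{m'}\|_{L^p(\Omega,Z^-)}\lesssim(|s_m-s_{m'}|+\delta)^{\beta/2}.
\]
\end{lemma}

\begin{proof}
The last bound follows from \eqref{eq:B2} and \eqref{eq:K3} with $c=a$. For the first it suffices, by linearity, to take $\theta\in\{0,1\}$. By \eqref{eq:B1} and \eqref{eq:K3} with $c=b$,
\[
\|z_m-z_{m'}\|_{L^p(\Omega,Z)}\lesssim|s_m-s_{m'}|^{\beta/4}.
\]
For $\theta=0$ this holds on the grid $(s_m)$. For $\theta=1$ it holds on the grid $(t_n)$, and $z$ is constant on each $[t_n,t_{n+1})$. Apply Kolmogorov's criterion to the linear interpolant on the respective grid, using $\beta/4-1/p>\beta/8$ and $z_0=0$.
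\end{proof}

For $y\in V^{M+1}$ let $z=\JJ y$ be the pathwise solution of the linearized equation
\begin{equation}\label{eq:J}
z=y+K*(F'(x)z)+K\diamond(G'(x)z).
\end{equation}

\begin{proposition}\label{prop:reg}
Let $p\ge p_0$, $Z\in\{V,Y\}$, and $\Upsilon=1+\max_m\|x_m\|_V+[x]_V$. Uniformly in $\theta$,
\begin{gather}
\|\Upsilon\|_{L^p(\Omega)}\lesssim1,\qquad\|x_m-x_{m'}\|_{L^p(\Omega,V^-)}\lesssim(|s_m-s_{m'}|+\delta)^{\beta/2},\label{eq:regx}\\
\|\JJ y\|_{\Sp^p(Z)}\lesssim\|y\|_{\Sp^p(Z)},\qquad y\in\Sp^p(V).\label{eq:regJ}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq:B1}, \eqref{eq:K1} and linear growth, $\varphi_m=\|x_m\|^2_{L^p(\Omega,V)}$ satisfies
\[
\varphi_m\lesssim1+\epsilon\sum_{j<m}(s_m-s_j)^{-2b}\varphi_j .
\]
So $\varphi_m\lesssim1$ by Lemma~\ref{lem:Gronwall}, and Lemma~\ref{lem:conv} applies to $K\diamond G(x)$. Pathwise, $\max_m\|(K*F(x))_m\|_V\lesssim1+\epsilon\sum_j\|x_j\|_V$. Hence $\|x\|_{\Sp^p(V)}\lesssim1$. By \eqref{eq:K3} with $c=0$ and the Cauchy--Schwarz inequality, the increments of $K*F(x)$ in $V$ are $\lesssim(|s_m-s_{m'}|+k)^{1/2}(1+\max_j\|x_j\|_V)$. Those of $\chi$ are bounded in Proposition~\ref{prop:det}(d). This proves \eqref{eq:regx}.

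The same Gronwall argument for \eqref{eq:J} gives $\max_m\|z_m\|_{L^p(\Omega,Z)}\lesssim\|y\|_{\Sp^p(Z)}$. Inserting this in \eqref{eq:J} and using Lemma~\ref{lem:conv} yields \eqref{eq:regJ}.
\end{proof}

\section{Weak convergence by duality}\label{sec4}

For a real functional $\Phi$ of class $\G^2$ and $\mu\ge0$ we put
\[
|\Phi|_\mu=\sup_y\,(1+\|y\|)^{-\mu}\big(\|\Phi'(y)\|+\|\Phi''(y)\|\big).
\]
A functional on all c\`adl\`ag paths, with the supremum norm, restricts to every $\Cc_k(Y)$ without increase of this seminorm.

\subsection{The upper bound}

\begin{theorem}\label{thm:main}
Let one of the cases {\upshape(I)--(III)} hold, with $\beta\in(0,1]$, and let $\mu\ge0$. There is a constant $C$, independent of $h$, $k$ and $\Phi$, such that
\[
\big|\E\big[\Phi(X)-\Phi(X_{h,k})\big]\big|\le C\,|\Phi|_\mu\,\omega_\beta(h^2+k)
\]
for all $\Phi\in\G^2(\Cc_k(Y),\R)$ with $|\Phi|_\mu<\infty$. The same bound holds for $\hat X_{h,k}$ and $\Phi\in\G^2(\Cc([0,T],Y),\R)$.
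\end{theorem}

From now on the norms of arrays are taken with $p=2p_0$, and
\begin{equation}\label{eq:arrays}
\Sigma_{mj}=K_{mj}G(x_j),\qquad\Xi_{mj}=\EE_{mj}G(x_j),\qquad j<m,
\end{equation}
with zero entries for $j\ge m$.

\begin{proof}
Lemmas~\ref{lem:deriv}, \ref{lem:Sigma} and \ref{lem:Xi} below give $|\frac{\mathrm d}{\mathrm d\theta}\E\Phi(\iota x^\theta)|\lesssim|\Phi|_\mu\omega_\beta(\delta)$. Integrate over $\theta\in[0,1]$ and pass to the limit by Lemma~\ref{lem:limit}. This proves the first claim.

For $y\in\Cc_k(Y)$ define $(\Pi y)(T)=y(T)$ and
\[
(\Pi y)(t)=y(t)+\frac{t-t_{n-1}}k\big(y(t_n)-y(t_n-)\big),\qquad t\in[t_{n-1},t_n).
\]
Then $\Pi\colon\Cc_k(Y)\to\Cc([0,T],Y)$ is linear with norm at most $3$, $\Pi X=X$, and $\Pi X_{h,k}=\hat X_{h,k}$. The second claim is the first one for $\Phi\circ\Pi$.
\end{proof}

\begin{lemma}\label{lem:deriv}
Uniformly in $\theta\in[0,1]$,
\[
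\Big|\frac{\mathrm d}{\mathrm d\theta}\E\Phi(\iota x^\theta)\Big|\lesssim|\Phi|_\mu\big(\omega_\beta(\delta)+\|\Sigma\|_{V,\beta}\|\Xi\|_{Y,-\beta}\big).
\]
\end{lemma}

\begin{proof}
Fix the kernel $K$. We regard the solution of \eqref{eq:x} as a function $\Lambda(\chi,w)$ of an arbitrary forcing $\chi\in V^{M+1}$ and of $w=(w^i_j)\in\R^{M\nu}$. Put $\psi(\chi,w)=\Phi(\iota\Lambda(\chi,w))$, and let primes on $\Lambda$ and $\psi$ denote derivatives in $\chi$. These maps are finite compositions of $\G^2$-maps, and $\Lambda'=\JJ$. All expressions below grow at most polynomially in $w$, uniformly in $\theta$. This justifies differentiation under the expectation and integration by parts.

Differentiating \eqref{eq:x} in $\theta$ gives $\partial_\theta x=\JJ(r+\sum_j\Xi_{\cdot j}w_j)$, where
\[
r_m=\chi^1(s_m)-\chi^0(s_m)+(\EE*F(x))_m .
\]
Therefore
\begin{equation}\label{eq:dtheta}
\frac{\mathrm d}{\mathrm d\theta}\E\Phi(\iota x^\theta)=\E[\psi'(\chi,w)r]+\sum_{j,i}\E\big[w^i_j\,\psi'(\chi,w)\Xi_{\cdot j}u_i\big].
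\end{equation}
By \eqref{eq:regx}, the norms of $\Phi'(\iota x)$ and $\Phi''(\iota x)$ are $\lesssim|\Phi|_\mu$ in $L^2(\Omega)$. By Proposition~\ref{prop:det}(d) and \eqref{eq:K4},
\[
\|r\|_{\Sp^p(Y)}\lesssim\delta^\beta+\int_0^T\eta(t)\diff t\lesssim\omega_\beta(\delta).
\]
In view of \eqref{eq:regJ}, the first term in \eqref{eq:dtheta} is $\lesssim|\Phi|_\mu\omega_\beta(\delta)$.

Now fix $j$ and $i$. Let $w^\alpha$ be $w$ with $w^i_j$ increased by $\alpha\in\R$. If $y\in V^{M+1}$ and $y_m=0$ for $m\le j$, then
\[
\Lambda(\chi+y,w^\alpha)=\Lambda(\chi+y+\alpha\Sigma_{\cdot j}u_i,w).
\]
Indeed, both sequences begin with $x_0,\dots,x_j$, and hence they satisfy the same recursion for $m>j$. The sequence $\Xi_{\cdot j}u_i$ vanishes for $m\le j$ and does not depend on $w_j$. Differentiating in this direction and then in $\alpha$, we obtain
\[
\frac{\partial}{\partial w^i_j}\big[\psi'(\chi,w)\Xi_{\cdot j}u_i\big]=\psi''(\chi,w)(\Sigma_{\cdot j}u_i,\Xi_{\cdot j}u_i).
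\]
By Gaussian integration by parts, the sum in \eqref{eq:dtheta} equals $\Tr_\BB(\Sigma,\Xi)$, where
\[
\BB(y,z)=\E[\psi''(\chi,w)(y,z)],\qquad y,z\in\Sp^p(V).
\]

It remains to bound $\BB$. Differentiating \eqref{eq:x} twice in $\chi$ gives
\begin{align*}
\psi''(\chi,w)(y,z)&=\Phi''(\iota x)(\iota\JJ y,\iota\JJ z)+\Phi'(\iota x)\,\iota\JJ\zeta,\\
\zeta&=K*\big(F''(x)(\JJ y,\JJ z)\big)+K\diamond\big(G''(x)(\JJ y,\JJ z)\big).
\end{align*}
The sequences $\JJ y$ and $\JJ z$ are adapted. We use Proposition~\ref{prop:det}(a), with \eqref{eq:K1} for $c=\frac12$ in the first term of $\zeta$ and Lemma~\ref{lem:conv} in the second. Since $p=2p_0$, this gives
\[
\|\zeta\|_{\Sp^{p_0}(Y)}\lesssim\|\JJ y\|_{\Sp^p(V)}\|\JJ z\|_{\Sp^p(Y)} .
\]
By \eqref{eq:regJ} and H\"older's inequality, $|\BB(y,z)|\lesssim|\Phi|_\mu\|y\|_{\Sp^p(V)}\|z\|_{\Sp^p(Y)}$. As $V$ is dense in $Y$, the form extends to $\Sp^p(V)\times\Sp^p(Y)$. Theorem~\ref{thm:dual} completes the proof.
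\end{proof}

\begin{lemma}\label{lem:Sigma}
We have $\|\Sigma\|_{V,\beta}\lesssim1$.
\end{lemma}

\begin{proof}
Fix $\ell\le L+1$ and put $\tau=\tau_\ell\ge\delta$. Let $j'$ be the first index in the block of level $\ell$ that contains $j$. Put $\Gamma_{mj}=\Sigma_{mj'}$ if $s_m-s_{j'}\ge4\tau$, and $\Gamma_{mj}=0$ otherwise. Then $\Av_\ell\Gamma=\Gamma$; for $\ell=L+1$ this holds because $\Gamma=0$. Averaging is a contraction, so
\[
\|(I-\Av_\ell)\Sigma\|_{V,0}\le2\|\Sigma-\Gamma\|_{V,0}.
\]
If $s_m-s_{j'}<4\tau$, we bound $\Sigma_{mj}$ by \eqref{eq:K1}. Otherwise $s_m-s_j\ge3\tau$, and we apply \eqref{eq:K2} and \eqref{eq:Gincr} to
\[
\Sigma_{mj}-\Sigma_{mj'}=(K_{mj}-K_{mj'})G(x_{j'})+K_{mj}\big(G(x_j)-G(x_{j'})\big).
\]
This yields
\begin{align*}
\epsilon\sum_j\|\Sigma_{mj}-\Gamma_{mj}\|^2_{\mathbf V}
&\lesssim\Upsilon^2\int_0^\infty t^{-2a}\min(1,\tau/t)^2\diff t
+\epsilon\sum_{j<m}\frac{\|x_j-x_{j'}\|^2_{V^-}}{(s_m-s_j)^{2b}}\\
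&\lesssim\Upsilon^2\tau^\beta+\Big(\epsilon\sum_{j<M}\|x_j-x_{j'}\|^p_{V^-}\Big)^{2/p}.
\end{align*}
In the last step we used H\"older's inequality and $2b<1-2/p$. The right side does not depend on $m$. Hence $\|\Sigma-\Gamma\|_{V,0}\lesssim\tau^{\beta/2}$ by \eqref{eq:regx}.
\end{proof}

\begin{lemma}\label{lem:Xi}
We have $\|\Xi\|_{Y,-\beta}\lesssim\omega_\beta(\delta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:K4}, $\|\Xi_{mj}\|_{\mathbf Y}\lesssim\Upsilon\eta(s_m-s_j)$. The function $\eta$ is nonincreasing and $\int_0^\infty\eta^2\diff t\lesssim\delta^\beta$. Thus $\|\Xi\|_{Y,0}\lesssim\delta^{\beta/2}$. We claim that
\begin{equation}\label{eq:PXi}
\|\Av_\ell\Xi\|_{Y,0}\lesssim\tau^{\beta/2}(\delta/\tau)^\kappa,\qquad\tau=\tau_\ell,\quad0\le\ell\le L.
\end{equation}
This implies the lemma, because it gives $\|\Xi\|_{Y,-\beta}\lesssim\delta^\beta\sum_{\ell=0}^L2^{\ell(\beta-\kappa)}$, where $\kappa>\beta$ for $\beta<1$ and $\kappa=\beta$ for $\beta=1$.

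Fix $m$. At most two blocks meet the set $\{j:0<s_m-s_j\le\tau\}$. By Jensen's inequality, all other blocks together contribute
\[
\lesssim\Upsilon^2\int_\tau^\infty\eta(t)^2\diff t\lesssim\Upsilon^2\delta^{2\kappa}\tau^{\beta-2\kappa}
\]
to $\epsilon\sum_j\|(\Av_\ell\Xi)_{mj}\|_{\mathbf Y}^2$. Let $\mathcal I$ be the set of indices $j<m$ in one of the two remaining blocks. That block contributes $\tau^{-1}\|\epsilon\sum_{j\in\mathcal I}\Xi_{mj}\|^2_{\mathbf Y}$. So \eqref{eq:PXi} follows once we show that
\begin{equation}\label{eq:near}
\Big\|\epsilon\sum_{j\in\mathcal I}\Xi_{mj}\Big\|_{\mathbf Y}\lesssim\Upsilon\delta^\kappa\tau^{1-a-\kappa}.
\end{equation}
The left side is $\lesssim\Upsilon\int_0^{2\tau}\eta\diff t$. If $\beta<1$, then $a+\kappa<1$ and \eqref{eq:near} follows.

If $\beta=1$, the required bound is $\Upsilon\delta$, and we use cancellation. Let $j_0<m$ and $n=n(m,j_0)$. In $\LB(\NN_Y,\mathbf Y)$ we have
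\[
\epsilon\sum_{j=j_0}^{m-1}K^1_{mj}=k\sum_{l=1}^nS^l_{h,k}+O(k),\qquad\epsilon\sum_{j=j_0}^{m-1}K^0_{mj}=\int_0^{t_n}S(t)\diff t+O(k).
\]
Here we used $\NN_Y\xrightarrow0\mathbf Y$, by which the error of the Riemann sum is $\lesssim\epsilon(1+\log M)\le k$. Taking differences and using \eqref{eq:cancel}, we get $\|\epsilon\sum_{j\in\mathcal I}\EE_{mj}\|_{\NN_Y\to\mathbf Y}\lesssim\delta$. Now write
\[
\epsilon\sum_{j\in\mathcal I}\Xi_{mj}=\Big(\epsilon\sum_{j\in\mathcal I}\EE_{mj}\Big)G(x_m)+\epsilon\sum_{j\in\mathcal I}\EE_{mj}\big(G(x_j)-G(x_m)\big).
\]
The first term has norm $\lesssim\Upsilon\delta$. Since $\eta(t)\le2\delta/(t+\delta)$, the second has norm $\lesssim[x]_V\,\delta\int_0^T(t+\delta)^{-7/8}\diff t\lesssim\Upsilon\delta$. This proves \eqref{eq:near}.
\end{proof}

\begin{remark}
In case (I) take $G=Q^{1/2}$ and $\Phi(y)=\varphi(y(t_n))$, and replace $T$ by the last grid point if $T/k$ is not an integer. For $\beta<1$ we obtain \eqref{eq:AKL} with $\gamma=\beta$, under the hypotheses of \cite{AKL}. For $\beta=1$ our additional assumption on $\Theta_h$ entered only in \eqref{eq:near}. Without it, the bound by $\Upsilon\int_0^{2\tau}\eta\diff t$ still gives Theorem~\ref{thm:main} with the rate $\delta\log^2(2+\delta^{-1})$.
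\end{remark}

\subsection{Sharpness}
Let $T=1$, $D=(0,1)$, $A=-\Delta$, $X_0=0$ and $F=0$, and let $G$ be constant. We use linear finite elements on the uniform mesh of width $h$. The eigenpairs of $A$ are $\lambda_j=\pi^2j^2$ and $\phi_j(\xi)=\sqrt2\sin(j\pi\xi)$. Put
\[
e(h,k)=\sup_{\mathsf q}\big|\E\big[\mathsf q(X,X)-\mathsf q(X_{h,k},X_{h,k})\big]\big|,
\]
where $\mathsf q$ runs over the bilinear forms of norm at most one on the c\`adl\`ag paths in $H$. The functionals $\Phi(y)=\mathsf q(y,y)$ satisfy $|\Phi|_1\le4$.

\begin{proposition}\label{prop:sharp}
The following examples belong to case {\upshape(I)}. The bounds hold for all sufficiently small $h$ and $k$.
\begin{enumerate}[\upshape(i)]
\item If $\beta<1$, $U=H$ and $G\phi_j=j^{1/2-\beta}\phi_j$, then $e(h,k)\gtrsim h^{2\beta}+k^\beta$.
\item Let $\beta=1$, $U=\R$ and $G=\sum_jc_j\phi_j$, where $c_1=1$, $c_j\ge0$ and $\sum_jc_j\le2$. Then, with an absolute constant,
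\[
e(h,k)\gtrsim c_{1/h}\,h^2\log(1/h)+k\log(1/k).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
All the functionals below vanish on $X_{h,k}$.

(i) We have $\|S(t)G\|^2_{\LB_2}=\sum_jj^{1-2\beta}e^{-2\lambda_jt}\lesssim t^{\beta-1}$, so $G\in\NN_H$. Take
\[
\Phi(y)=\|y(k/2)-y(0)\|^2+\|(I-P_h)y(1)\|^2 .
\]
The covariance of $X(t)$ has the eigenvalues $j^{1-2\beta}(1-e^{-2\lambda_jt})/(2\lambda_j)$, and $\dim V_h<1/h$. Hence
\[
\E\Phi(X)\gtrsim\sum_{j^2\ge1/k}j^{-1-2\beta}+\sum_{j\ge1/h}j^{-1-2\beta}\gtrsim k^\beta+h^{2\beta}.
\]

(ii) We use the Hilbert matrix $(1/(n-l))_{n\ne l}$, whose norm on $\ell^2$ is at most $\pi$. This is the classical way to show that triangular truncation is unbounded \cite{KP}. Write $y_j=\langle y,\phi_j\rangle$. The It\^o isometry gives
\begin{equation}\label{eq:cov}
\E[X_1(t)X_j(s)]=\frac{c_j}{\lambda_1+\lambda_j}\Big(e^{-\lambda_1(t-s)_+-\lambda_j(s-t)_+}-e^{-\lambda_1t-\lambda_js}\Big).
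\end{equation}
Consider first
\[
\Phi(y)=\frac1N\sum_{0\le n\ne l<N}\frac{y_1(t_n)\big(y_1(t_l+k/2)-y_1(t_l)\big)}{n-l},
\]
which comes from a bilinear form of norm at most $2\pi$. For $j=1$, \eqref{eq:cov} equals $-\frac12|t-s|$ plus a function in $\Cc^2([0,1]^2)$. The expectation of the numerator is therefore $\frac k4\operatorname{sgn}(n-l)+\gamma_{nl}$, where $|\gamma_{nl}-\gamma_{ln}|\lesssim k^2|n-l|$. Pairing $(n,l)$ with $(l,n)$ gives $\E\Phi(X)=\frac k2\log N+O(k)$.

Next let $j=1/h$. The function $\phi_j$ is odd about every node, so it is orthogonal to $V_h$. Take
\[
\Phi(y)=h^2\sum_{0\le n\ne l<j^2}\frac{y_1(nh^2)\,y_j(lh^2)}{n-l},
\]
which comes from a form of norm at most $\pi$. Insert \eqref{eq:cov} and use $\lambda_jh^2=\pi^2$. We leave out the common factor $c_j/(\lambda_1+\lambda_j)$. The first exponential then contributes at least $e^{-\pi^2}(\log j^2-1)$ from the terms with $n>l$, and $O(1)$ from those with $n<l$. The second exponential is at most $e^{-\pi^2l}$ and contributes $O(1)$. Thus $\E\Phi(X)\gtrsim c_jh^2\log(1/h)$.
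\end{proof}

\begin{remark}
Taking $c_{1/h}=1$ shows that $\omega_1$ is the exact worst-case rate over noise of bounded trace. No better rate holds for fixed data either. Given a positive function $\tilde\omega=o(\omega_1)$, take $k=h^2$, $c_{j_i}=2^{-i}$ along a sufficiently fast growing sequence $(j_i)$, and $c_j=0$ for the other $j\ge2$. Then $e(h,k)/\tilde\omega(\delta)$ is unbounded. By the uniform boundedness principle there is a single quadratic functional whose error is not $O(\tilde\omega(\delta))$. The same conclusion follows from (i) for $\beta<1$.

The lower bounds in $h$ also apply to $\hat X_{h,k}$. The functionals used for the lower bounds in $k$ are specific to $X_{h,k}$. We do not claim that the full factor $\log(1/k)$ is needed for $\hat X_{h,k}$.
\end{remark}

\section{Approximation by the finite element method}\label{sec5}

It remains to prove Proposition~\ref{prop:det} in cases (II) and (III). We write $\|\cdot\|_r$ and $\|\cdot\|_{r\to s}$ for the norms of $L^r(D)$ and $\LB(L^r,L^s)$. Let $I_h$ be the nodal interpolant and $S_h(t)=e^{-tA_h}P_h$. Note that $a=d/(2\rho)$. We fix a finite $q\ge2d/\beta$ such that $1/q+1/\rho\le1/2$ if $d\ge2$. This is possible because $\rho>d$.

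On quasi-uniform meshes $P_h$ is uniformly bounded in $L^r$, $1\le r\le\infty$, and
\[
\|S_h(t)\|_{r\to r}+t\|A_hS_h(t)\|_{r\to r}\lesssim1,\qquad t>0;
\]
see \cite{CLT} for $d=1$ and \cite{Li} for $d=2,3$. The same holds for $S(t)$ by Gaussian kernel bounds \cite{Ouh}. Consequently $R(z)=(z+A)^{-1}$ and $R_h(z)=(z+A_h)^{-1}P_h$ satisfy
\begin{equation}\label{eq:res}
\|R(z)\|_{r\to r}+\|R_h(z)\|_{r\to r}\lesssim|z|^{-1},\qquad|\arg z|\le\vartheta,
\end{equation}
for some $\vartheta>\pi/2$. The standard estimates for the backward Euler method in Banach spaces \cite[Chapter 9]{Tho} then give, in $\LB(L^r)$ and for $n\ge1$,
\begin{equation}\label{eq:BE}
\begin{gathered}
\|S^n_{h,k}\|+t_n\|A_hS^n_{h,k}\|\lesssim1,\qquad\|S_h(t_n)-S^n_{h,k}\|\lesssim k/t_n,\\
\|(S_h(t_n)-S^n_{h,k})A_h^{-1}P_h\|\lesssim k .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $2\le r\le\infty$, or $1\le r\le\infty$ if $d=1$. Then, for $1\le n\le N$,
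\[
\|S^n_{h,k}\|_{r\to\infty}\lesssim t_n^{-d/(2r)},\qquad\|S^n_{h,k}\|_{L^\rho\to\Cc^{\beta/8}}\lesssim t_n^{-b}.
\]
The corresponding bounds hold for $S_h(t)$ and $S(t)$.
\end{lemma}

\begin{proof}
Let $v\in V_h$ and $z=A^{-1}A_hv$. Then $\|z\|_{H^2}\lesssim\|A_hv\|$, and $v$ is the Ritz projection of $z$. Hence $\|v-z\|+\|v-I_hz\|\lesssim h^2\|A_hv\|\lesssim\|v\|$. The Agmon and Sobolev inequalities for $z$ and inverse inequalities for $v-I_hz$ give the familiar bounds
\[
\|v\|_\infty\lesssim\|v\|^{1-d/4}\|A_hv\|^{d/4},\qquad\|v\|_{\Cc^{1/2}}\lesssim\|v\|_{W^{1,6}}\lesssim\|A_hv\| .
\]
So $\|S^n_{h,k}\|_{2\to\infty}\lesssim t_n^{-d/4}$ and $\|S^n_{h,k}\|_{L^2\to\Cc^{1/2}}\lesssim t_n^{-1}$. If $d=1$, then $\|v\|^2_\infty\lesssim\|v\|\|A_h^{1/2}v\|$ yields $\|(I+kA_h)^{-n/2}P_h\|_{2\to\infty}\lesssim t_n^{-1/4}$, and selfadjointness gives $\|S^n_{h,k}\|_{1\to\infty}\lesssim t_n^{-1/2}$. Interpolation with \eqref{eq:BE} proves the first claim.

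The second follows from $\|v\|_{\Cc^{\beta/8}}\lesssim\|v\|_\infty^{1-\beta/4}\|v\|_{\Cc^{1/2}}^{\beta/4}$ and $a+\beta/4=b$. The semigroups are treated in the same way.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det} in cases {\upshape(II)} and {\upshape(III)}]
(a) For $\Cc(\bar D)$ the bounds are immediate. For $H$ it suffices to show that
\[
\|z\Gamma\|_{\NN_H}\lesssim\|z\|_2\|\Gamma\|_{U\to L^\rho},\qquad z\in\Cc(\bar D).
\]
The kernel of $S(t)$ is dominated by the Gaussian kernel $p_t$ on $\R^d$. Let $\rho'\le2$ be conjugate to $\rho$, and extend $z$ by zero. The inequalities of Bessel, H\"older and Young give
\[
\|S(t)z\Gamma\|^2_{\LB_2}\le\|\Gamma\|^2\int_D\big(p_t^{\rho'}*|z|^{\rho'}\big)^{2/\rho'}\diff\xi\le\|\Gamma\|^2\|p_t\|^2_{\rho'}\|z\|_2^2\lesssim t^{-2a}\|\Gamma\|^2\|z\|^2_2 .
\]

(b) The method satisfies Assumption~\ref{as:scheme}, so the statements for $Z=H$ were proved in Section~\ref{sec2}. For $Z=\Cc(\bar D)$ they follow from Lemma~\ref{lem:smooth}, \eqref{eq:BE}, \eqref{eq:diffS}, and $S'(t)=S(t/2)S'(t/2)$. For \eqref{eq:Gincr} let $1/r=1/q+1/\rho$. Then $\|G(y)-G(z)\|_{U\to L^r}\lesssim\|y-z\|_q$ and $d/(2r)\le b$, so Lemma~\ref{lem:smooth} applies.

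(c) Case (II) is again covered by Section~\ref{sec2}. In case (III) we use the identities
\[
R(z)-R_h(z)=(I-zR_h(z))\,\Theta_h\,(I-zR(z)),\qquad(I-zR(z))A^{-1}=R(z).
\]
By \eqref{eq:ell} and \eqref{eq:res},
\[
\|R(z)-R_h(z)\|_{\rho\to\infty}+|z|\,\|(R(z)-R_h(z))A^{-1}\|_{\rho\to\infty}\lesssim h^{1+\beta}.
\]
Integrate against $e^{zt}$ along the rays $\arg z=\pm\vartheta$, joined by an arc of radius $1/t$. This gives
\begin{equation}\label{eq:semi}
t\|S(t)-S_h(t)\|_{\rho\to\infty}+\|(S(t)-S_h(t))A^{-1}\|_{\rho\to\infty}\lesssim h^{1+\beta}.
\end{equation}
For $t_n\le\delta$ the bound on $E^n_{h,k}$ follows from (b). For $t_n>\delta$ we have $n\ge2$. Write $n=n_1+n_2$ with $n_1,n_2\ge n/3$ and
\[
S_h(t_n)-S^n_{h,k}=S_h(t_{n_1})\big(S_h(t_{n_2})-S^{n_2}_{h,k}\big)+S^{n_2}_{h,k}\big(S_h(t_{n_1})-S^{n_1}_{h,k}\big).
\]
By Lemma~\ref{lem:smooth}, \eqref{eq:BE}, \eqref{eq:semi} and $\kappa\le1-a=(1+\beta)/2$,
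\[
\|E^n_{h,k}\|_{\rho\to\infty}\lesssim t_n^{-a}\big((h^2/t_n)^{1-a}+k/t_n\big)\lesssim\eta(t_n).
\]
This bounds both norms in (c). From $A^{-1}=A_h^{-1}P_h+\Theta_h$, \eqref{eq:ell}, \eqref{eq:BE} and \eqref{eq:semi} we also get
\begin{equation}\label{eq:smoothdata}
\|E^n_{h,k}A^{-1}\|_{\infty\to\infty}\lesssim h^{1+\beta}+k\lesssim\delta^\beta,\qquad n\ge1 .
\end{equation}
If $\beta=1$, then $\rho=\infty$, and \eqref{eq:cancel} follows from \eqref{eq:intE}, \eqref{eq:ell} and \eqref{eq:smoothdata}.

(d) Since $AX_0\in L^\infty$, the path $\chi^0$ is Lipschitz in $\Cc(\bar D)$. We have $\|X_0-I_hX_0\|_\infty+h\|\nabla(X_0-I_hX_0)\|_\infty\lesssim h^2$. By an inverse inequality, for $v\in H$,
\[
|\langle A_hI_hX_0,v\rangle|=|\langle\nabla(I_hX_0-X_0),\nabla P_hv\rangle+\langle AX_0,P_hv\rangle|\lesssim\|v\|_1 .
\]
So $\|A_hI_hX_0\|_\infty\lesssim1$. By \eqref{eq:BE}, $\chi^1$ is uniformly bounded and $\|\chi^1(t_n)-\chi^1(t_l)\|_\infty\lesssim|t_n-t_l|+h^2$. In case (II) the bound on $\chi^1-\chi^0$ follows as in Section~\ref{sec2}, because $X_0\in\dot H^2$. In case (III) it follows from \eqref{eq:smoothdata} and $\|X_0-P_hX_0\|_\infty\lesssim h^2$.
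\end{proof}

\begin{remark}\label{rem:ell}
If $d=1$, then $A_h^{-1}P_h=I_hA^{-1}$, and \eqref{eq:ell} is the interpolation estimate $\|z-I_hz\|_\infty\lesssim h^{2-1/\rho}\|z''\|_\rho$. If $d=2$ and $\rho<\infty$, the Ritz projection has $L^\rho$-error $\lesssim h^2\|z\|_{W^{2,\rho}}$ by \cite{RS}. An inverse inequality then gives \eqref{eq:ell} whenever $A^{-1}$ maps $L^\rho$ into $W^{2,\rho}$, for example on a rectangle. On other domains case (III) is conditional on \eqref{eq:ell}, whereas case (II) applies on every convex polytope.
\end{remark}

\end{document}
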